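\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Str}{Str}

\title[A short proof of the Cheng--Lam formula]{A short proof of the Cheng--Lam character formula for $\widehat{\gl}_{\infty|\infty}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng and Lam expressed the characters of a family of irreducible $\widehat{\gl}_{\infty|\infty}$-modules in terms of hook Schur functions. Their proof rests on a Howe duality, and through it on invariant theory and on determinantal formulas for highest weight vectors. We prove the formula in full using only Pieri's rules and the basic theory of finite-dimensional $\gl_k$-modules. The Howe decomposition of the Fock space follows as a consequence.
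\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
Let $I=\hf\Z$ and $\sigma_a=(-1)^{2a}$. Consider the complex $I\times I$ matrices that are \emph{banded}, that is, have finitely many nonzero diagonals. Give the matrix unit $e_{ab}$ the parity of $2a+2b$. Put $\Str X=\sum_a\sigma_aX_{aa}$ and $J=\sum_{a\le0}e_{aa}$. Then $\g=\widehat{\gl}_{\infty|\infty}$ is the central extension of this Lie superalgebra with bracket
\[
[X,Y]+\Str([J,X]Y)\,C .
\]
Highest weight vectors are those killed by the strictly upper triangular matrices, and $L(\Lambda)$ is the irreducible module of highest weight $\Lambda$. Let $\omega_a$ and $\Lambda_0$ be the weights that read off the coefficients of $e_{aa}$ and of $C$. We write characters in the variables $t_a=e^{\omega_a}$ and, as in \cite{CL}, omit the power of $e^{\Lambda_0}$.

Fix $l\ge1$. A \emph{generalized partition} is a sequence of integers $\lambda_1\ge\dots\ge\lambda_l$. It labels an irreducible $GL_l$-module $V^\lambda$, whose dual is labelled by $\lambda^*=(-\lambda_l,\dots,-\lambda_1)$. Let $\lambda^+$ and $\lambda^-$ be the partitions formed by the positive entries of $\lambda$ and of $\lambda^*$. Writing $(i,j)$ for the box in row $i$ and column $j$, set
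\begin{equation}\label{Lambda}
\Lambda(\lambda)=l\Lambda_0+\sum_{(i,j)\in\lambda^+}\omega_{\min(i-\frac12,\,j)}
-\sum_{(i,j)\in\lambda^-}\omega_{-\min(i-\frac12,\,j-1)} .
\end{equation}
This is the weight $\Lambda(\lambda)$ of \cite{CL}. Indeed, with $\langle r\rangle=\max(r,0)$ and a prime denoting the conjugate partition, its coordinates for $k\ge1$ are
\begin{align*}
\Lambda(\lambda)_{k-\frac12}&=\langle\lambda^+_k-k+1\rangle, &
\Lambda(\lambda)_{k}&=\langle(\lambda^+)'_k-k\rangle,\\
\Lambda(\lambda)_{\frac12-k}&=-\langle\lambda^-_k-k\rangle, &
\Lambda(\lambda)_{1-k}&=-\langle(\lambda^-)'_k-k+1\rangle .
\end{align*}
The hook Schur function \cite{BR} is $HS_\mu(z;y)=\sum_{\kappa\subseteq\mu}s_\kappa(z)s_{\mu'/\kappa'}(y)$. Put
\[
HS^+_\mu=HS_\mu(t_{1/2},t_{3/2},\dots;t_1,t_2,\dots),\quad
HS^-_\nu=HS_\nu(t_{-1/2}^{-1},t_{-3/2}^{-1},\dots;t_0^{-1},t_{-1}^{-1},\dots).
\]

\begin{theorem}[Cheng--Lam {\cite[Theorem 3.2]{CL}}]
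For every $l\ge1$ and every generalized partition $\lambda=(\lambda_1,\dots,\lambda_l)$,
\[
\ch L(\Lambda(\lambda))=\sum_{\mu,\nu}c^\lambda_{\mu\nu}\,HS^+_\mu\,HS^-_\nu .
\]
Here $\mu,\nu$ run over partitions with at most $l$ rows, and $c^\lambda_{\mu\nu}$ is the multiplicity of $V^\lambda$ in $V^\mu\otimes(V^\nu)^*$.
\end{theorem}

\subsection*{Earlier proofs}
A Cauchy identity shows that the right side is the character of the multiplicity space $M_\lambda$ of $V^\lambda$ in a Fock space. The difficulty is to show that $M_\lambda$ is irreducible and that its highest weight is $\Lambda(\lambda)$.

Cheng and Lam take both facts from the duality theorem of Cheng and Wang \cite{CW}. This route, streamlined in later work, is the simplest one I know in the literature. Irreducibility comes from Howe's method \cite{H}, which combines the first fundamental theorem of invariant theory with a double commutant theorem for a Weyl--Clifford algebra; see \cite[Chapter 5]{CWbook}. The highest weight is found by constructing joint highest weight vectors as products of determinants with commuting and anticommuting entries.

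Cheng, Lam and Zhang \cite{CLZ} treat finite rank in the same way. Kwon \cite{K} gave a tableau model and an RSK correspondence for these characters. In that approach irreducibility still comes from Howe duality; see \cite[Theorem 2.5]{KP}. Formulas of this type also follow from the much more general theory of super duality \cite{CL2}.

\subsection*{What is new}
The contribution of this paper is a direct proof of the two difficult facts.
\begin{itemize}
\item \emph{Irreducibility} (Section 4). Any commuting variable can be traded for an unused anticommuting one. So every nonzero submodule meets a finite exterior algebra, and there the character of $M_\lambda$ is a single Schur polynomial. A submodule and its orthogonal complement therefore cannot both be nonzero. This replaces the invariant theory and the double commutant theorem.
\item \emph{The highest weight} (Section 5). It is read off from the character by putting the smallest possible letter in every box of a tableau. This replaces the determinantal vectors.
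\end{itemize}
No result from the papers above is assumed. An appendix, not needed for the Theorem, also recovers the level one affine formulas of \cite{CL}.

The individual tools are known. Section 2 is the standard Fock construction, and Section 3 follows the computation in \cite{CL}. Polarization is classical, and the inner product is the one used in \cite{CLZ}. Proving purely fermionic dualities by characters is an old method; see \cite{N}. Passing to variables of one parity is a theme of \cite{CL2}, and a reduction of this kind occurs at level one in \cite{KW}. The facts about tableaux that we reprove can be found in \cite{BR,K}.

\subsection*{What is assumed}
We use the tableau definition of skew Schur functions and two textbook facts.
\begin{enumerate}
\item[(A)] A finite-dimensional $\gl_k$-module spanned by vectors of integral weight is a direct sum of the irreducible modules $V^\kappa$. The character of $V^\kappa$ is the Laurent Schur polynomial $s_\kappa(u_1,\dots,u_k)$, and $s_{\kappa+(1^k)}=u_1\cdots u_k\,s_\kappa$. The $s_\kappa$ have distinct leading monomials, so the character determines the module.
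\item[(B)] Pieri's rules \cite[I, (5.16), (5.17)]{M}. Multiplying $s_\kappa$ by the $r$th complete (respectively, elementary) symmetric polynomial gives $\sum s_\rho$, summed over the $\rho$ with at most $k$ rows obtained from $\kappa$ by adding a horizontal (respectively, vertical) strip of $r$ boxes.
\end{enumerate}

\section{The Fock space}

Let $F$ be the free supercommutative algebra on variables $x_a^p$, for $a\in I$ and $1\le p\le l$. The variable $x_a^p$ is odd (anticommuting) if $a\in\Z$ and even (commuting) otherwise. Let $\partial_a^p$ be the left derivative, and let $\deg_a=\sum_px_a^p\partial_a^p$. We call $a>0$ and $a\le0$ the two \emph{sides} of $I$. Define
\[
(\xi_a^p,\eta_a^p)=\begin{cases}(x_a^p,\ \partial_a^p)&a>0,\\ (\partial_a^p,\ \sigma_ax_a^p)&a\le0,\end{cases}
\qquad\quad A_{ab}=\sum_{p=1}^l\xi_a^p\eta_b^p .
\]
The supercommutators are $[\eta_a^p,\xi_b^q]=\delta_{ab}\delta_{pq}$ and $[\xi,\xi]=[\eta,\eta]=0$. By the Leibniz rule, the $A_{ab}$ have the same brackets as the matrices $e_{ab}$. Put $\pi(e_{ab})=A_{ab}-l\Str(Je_{ab})$. For matrices $X,Y$ with finitely many nonzero entries we have $\Str(J[X,Y])=\Str([J,X]Y)$, and hence
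\begin{equation}\label{rep}
[\pi(X),\pi(Y)]=\pi([X,Y])+l\Str([J,X]Y).
\end{equation}

The operator $\pi(e_{ab})$ equals $\sum_px_a^p\partial_b^p$ if $a,b>0$, and $\pm\sum_px_b^p\partial_a^p$ if $a,b\le0$. A banded matrix has only finitely many nonzero entries with $a,b$ on opposite sides. So for banded $X$ and $v\in F$, the sum $\pi(X)v=\sum X_{ab}\pi(e_{ab})v$ is finite. Equation \eqref{rep} applied to $v$ is unchanged when banded $X,Y$ are truncated to a large enough finite square, so it holds for them too. Thus $F$ is a $\g$-module with $C=l$, and any subspace stable under all the $e_{ab}$ is a submodule. We now drop $\pi$.

The element $e_{aa}$ acts as $\deg_a$ for $a>0$ and as $-\deg_a$ for $a\le0$. So $F$, and each of its submodules, is a direct sum of finite-dimensional weight spaces.

Let $GL_l$ act on $F$ by algebra automorphisms, with $x_a^1,\dots,x_a^l$ transforming as the standard basis of $\C^l$ for $a>0$ and as the dual basis for $a\le0$. Then the $\xi_a^p$ always transform as the standard basis and the $\eta_b^p$ as the dual basis, so $GL_l$ commutes with every $A_{ab}$. Therefore
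\[
M_\lambda=\{\text{$GL_l$-highest weight vectors of weight $\lambda$ in $F$}\}\cup\{0\}
\]
is a $\g$-submodule of $F$. The Theorem follows from Lemmas \ref{char}, \ref{irr} and \ref{hw} below.

\section{The character}

Take variables $z_i$ and $y_j$, called \emph{letters}, and order them totally in any way. A \emph{tableau} is built from the empty diagram by adding, for each letter in turn, a possibly empty strip filled with that letter. The strip is horizontal for a $z_i$ and vertical for a $y_j$. The weight of a tableau is the product of its entries.

\begin{lemma}\label{cauchy}
For any order of the letters and any $\mu$ with at most $l$ rows, $HS_\mu(z;y)$ is the sum of the weights of the tableaux of shape $\mu$. Moreover,
\begin{equation}\label{C}
\prod_{p=1}^l\frac{\prod_j(1+y_ju_p)}{\prod_i(1-z_iu_p)}=\sum_\mu HS_\mu(z;y)\,s_\mu(u_1,\dots,u_l).
\end{equation}
\end{lemma}

\begin{proof}
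Each monomial involves finitely many letters, so we may assume there are finitely many. Multiply out the left side one letter at a time, in the given order. By (B), the coefficient of $s_\mu(u)$ is the sum of the weights of the tableaux of shape $\mu$. This sum therefore does not depend on the order. When every $z_i$ precedes every $y_j$, it is $HS_\mu(z;y)$ by definition.
\end{proof}

\begin{lemma}\label{char}
$\ch M_\lambda=\sum_{\mu,\nu}c^\lambda_{\mu\nu}HS^+_\mu HS^-_\nu$.
\end{lemma}

\begin{proof}
Under $\g$ and $GL_l$, the variable $x_a^p$ has weight $t_au_p$ if $a>0$ and $t_a^{-1}u_p^{-1}$ if $a\le0$. Applying \eqref{C} to each side of $I$ shows that the joint character of $F$ is
\[
\sum_{\mu,\nu}HS^+_\mu HS^-_\nu\,s_\mu(u)\,s_\nu(u^{-1}).
\]
The coefficient of a monomial in $t$ is the character of a finite-dimensional $GL_l$-module, namely a weight space of $F$. Count the copies of $V^\lambda$ in it using (A).
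\end{proof}

\section{Irreducibility}

\begin{lemma}\label{irr}
$M_\lambda$ has no nonzero proper submodule.
\end{lemma}

\begin{proof}
Let $F_n\subset F$ be the exterior algebra on the $x_a^p$ with $a\in\Z$ and $-n<a\le n$.

\emph{Step 1. Every nonzero submodule $N\subseteq F$ meets $F_n$ nontrivially for large $n$.}
Choose a nonzero weight vector $v\in N$ of least degree in the commuting variables. Suppose that $\partial_b^qv\ne0$ for some $b\notin\Z$ and some $q$. Pick an integer $a$ on the same side as $b$ with $\deg_av=0$, and put
\[
w=\sum_px_a^p\,\partial_b^p\,v .
\]
Then $w=e_{ab}v$ if $b>0$ and $w=e_{ba}v$ if $b<0$, so $w$ is a weight vector in $N$. It is nonzero because $\partial_a^qw=\partial_b^qv$. Its degree in the commuting variables is smaller than that of $v$, a contradiction. So $v$ involves only anticommuting variables.

\emph{Step 2. $M_\lambda\cap F_n$ is zero or an irreducible $\gl_{2n}$-module.}
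Here $\gl_{2n}$ acts by the $A_{ab}$ with integers $-n<a,b\le n$. These differ from the $e_{ab}$ only by additive constants. The operator $A_{aa}$ is $\deg_a$ for $a>0$ and $l-\deg_a$ for $a\le0$. So the character of $F_n$ under $\gl_{2n}$ and $GL_l$ is
\begin{align*}
\prod_{p=1}^l\Bigl(\prod_{a=1}^n(1+t_au_p)\prod_{a=1-n}^0(t_a+u_p^{-1})\Bigr)
&=(u_1\cdots u_l)^{-n}\prod_{p=1}^l\prod_{a=1-n}^n(1+t_au_p)\\
&=\sum_\kappa s_{\kappa'}(t_{1-n},\dots,t_n)\,s_{\kappa-(n^l)}(u),
\end{align*}
by \eqref{C} with no letters $z_i$. Only $\kappa=\lambda+(n^l)$ can contribute to $M_\lambda\cap F_n$. Its character is thus zero or a single Schur polynomial, and (A) applies.

\emph{Step 3. Orthogonal complements.}
Give $F$ the positive definite Hermitian form in which the monomials are orthogonal, and the squared norm of a monomial is the product of the factorials of its exponents. Then $x_a^p$ is adjoint to $\partial_a^p$, so $e_{ab}$ is adjoint to $\pm e_{ba}$.

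Suppose $N$ is a nonzero proper submodule of $M_\lambda$. Its orthogonal complement $N'$ in $M_\lambda$ is a submodule. It is nonzero, because the weight spaces are finite-dimensional and mutually orthogonal. By Step 1, for large $n$ both $N\cap F_n$ and $N'\cap F_n$ are nonzero $\gl_{2n}$-submodules of $M_\lambda\cap F_n$. They intersect in zero, which contradicts Step 2.
\end{proof}

\section{The highest weight}

\begin{lemma}\label{hw}
$M_\lambda$ contains a nonzero $\g$-highest weight vector of weight $\Lambda(\lambda)$.
\end{lemma}

\begin{proof}
Define the \emph{energy} of a weight $l\Lambda_0+\sum m_a\omega_a$ to be $\sum a\,m_a$. Each $e_{ab}$ with $a<b$ lowers energy. So it suffices to show that $\Lambda(\lambda)$ is a weight of $M_\lambda$ of least energy.

By Lemmas \ref{cauchy} and \ref{char}, the weights of $M_\lambda$ are those of the pairs of tableaux $(S,T)$ of shapes $(\mu,\nu)$ with $c^\lambda_{\mu\nu}\neq0$. We are free to choose the order of the letters. In $S$ we write $a$ for $t_a$ and use the order $\hf<1<\frac32<\cdots$. In $T$ we write $a$ for $t_{-a}^{-1}$ and use the order $0<\hf<1<\cdots$. Integers fill vertical strips and non-integers fill horizontal strips. The energy is the sum of all entries of $S$ and $T$.

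\emph{The smallest shapes are $\lambda^+$ and $\lambda^-$.}
We have $c^\lambda_{\lambda^+\lambda^-}\ne0$, since the tensor product of highest weight vectors has weight $\lambda^++(\lambda^-)^*=\lambda$. Now suppose $c^\lambda_{\mu\nu}\ne0$. By (B), $V^\mu$ is a summand of a tensor product of symmetric powers of $\C^l$. Again by (B), after twisting by a power of the determinant, tensoring with a symmetric power never decreases an entry of a highest weight. So $V^\lambda\subseteq V^\mu\otimes V^{\nu^*}$ gives $\lambda\ge\nu^*$ entrywise, that is, $\nu\supseteq\lambda^-$. Dually, $V^{\lambda^*}\subseteq V^\nu\otimes V^{\mu^*}$ gives $\mu\supseteq\lambda^+$.

\emph{The smallest entries.}
The empty diagram misses the box $(1,1)$. If a diagram misses $(i,j)$, then it misses $(i+1,j)$ after a horizontal strip is added, and $(i,j+1)$ after a vertical strip is added. So reaching $(i,j)$ takes at least $i$ horizontal strips or at least $j$ vertical strips. This says that
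\begin{equation}\label{bound}
S(i,j)\ge\min(i-\hf,\,j),\qquad T(i,j)\ge\min(i-\hf,\,j-1).
\end{equation}
The two arrays of lower bounds begin
\[
\begin{matrix}1/2&1/2&1/2&\cdots\\ 1&3/2&3/2&\cdots\\ 1&2&5/2&\cdots\end{matrix}
\qquad\text{and}\qquad
\begin{matrix}0&1/2&1/2&\cdots\\ 0&1&3/2&\cdots\\ 0&1&2&\cdots\end{matrix}
\]
On any shape they are themselves tableaux: rows and columns weakly increase, each non-integer lies in one row, and each integer lies in one column.

All entries are nonnegative. So the least energy is attained by taking $\mu=\lambda^+$, $\nu=\lambda^-$ and equality in \eqref{bound}. By \eqref{Lambda}, this pair has weight $\Lambda(\lambda)$.
\end{proof}

\begin{proof}[Proof of the Theorem]
By Lemmas \ref{irr} and \ref{hw}, $M_\lambda\cong L(\Lambda(\lambda))$. Lemma \ref{char} gives its character.
\end{proof}

By (A), we have also obtained the Cheng--Wang decomposition $F\cong\bigoplus_\lambda L(\Lambda(\lambda))\otimes V^\lambda$, which is the starting point of \cite{CL}.

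\appendix
\section{The level one affine formulas}

Theorems 5.1 and 5.2 of \cite{CL} give characters of the affine superalgebra $\widehat{\gl}_{m|n}$, using irreducibility theorems quoted from \cite{KL,KW}. We deduce them from Lemma \ref{irr}, the Jacobson density theorem and the ordinary boson--fermion correspondence.

Let $l=1$, so that $\lambda\in\Z$. Let $K$ index a homogeneous basis of $\C^{m|n}$, with $m,n\ge1$. Identify $K\times\Z$ with $I$ by any bijection under which $(i,r)$ is an integer exactly when $i$ is even, and is positive exactly when $r\ge0$. Put
\[
X_{ij}(k)=\sum_re_{(i,r),(j,r+k)},\qquad D=\sum_{i,r}(r+\hf)\,e_{(i,r),(i,r)} .
\]
The argument of Section 2 applies to matrices that are banded with respect to $r$. The cocycle takes the value $k\,\delta_{k+k',0}\Str(e_{ij}e_{i'j'})$ on $X_{ij}(k)$ and $X_{i'j'}(k')$. So $M_\lambda$ is a level one $\widehat{\gl}_{m|n}$-module, with scaling element $d=|\lambda|/2-D$.

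\emph{This module is irreducible.} Fix an even index $f\in K$. Write $F=F'\otimes F''$, where $F'$ is generated by the $x_{(f,r)}$ and $F''$ by the other variables. The boson--fermion correspondence \cite[\S\S14.9--14.10]{Kac} says that each eigenspace of $X_{ff}(0)$ in $F'$ is an irreducible Fock module for the Heisenberg algebra of the $X_{ff}(k)$. These modules are pairwise non-isomorphic and have only scalar endomorphisms. For $c=(f,r)$, the operator $e_{cc}$ preserves each of them. By the density theorem, $e_{cc}$ agrees on any finite-dimensional subspace of $F'$ with an element of the algebra generated by the $X_{ff}(k)$.

Hence every $\widehat{\gl}_{m|n}$-submodule $N$ of $M_\lambda$ is stable under these $e_{cc}$. For $b=(j,s)$ with $j\ne f$, it is then stable under
\[
e_{cb}=[e_{cc},X_{fj}(s-r)]\qquad\text{and}\qquad e_{bc}=[X_{jf}(r-s),e_{cc}].
\]
Together with the $e_{cc}$ and the scalars, these generate all matrix units. So $N$ is $0$ or $M_\lambda$ by Lemma \ref{irr}.

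\emph{Its highest weight.} A total order on $K$ fixes a Borel subalgebra. For $\lambda\ge0$, multiply the $x_{(i,0)}$ in increasing order of $i$ until the degree is $\lambda$, using each anticommuting variable once and repeating the first commuting variable once it is reached. For $\lambda<0$, do the same with the $x_{(i,-1)}$ in decreasing order, up to degree $|\lambda|$.

This monomial has $D$-eigenvalue $|\lambda|/2$, the least possible in $M_\lambda$, so the $X_{ij}(k)$ with $k>0$ kill it. The $X_{ij}(0)$ with $i<j$ kill it too, since each term either differentiates an absent variable or repeats an anticommuting one. It is therefore a highest weight vector, and $d$ acts on it by $0$. For the alternating order and the standard order of \cite{CL}, its weight is the one in Theorem 5.1 and Theorem 5.2 there, respectively.

\emph{Its character.} In Lemma \ref{char}, substitute $t_{(i,r)}=y_iq^{r+1/2}$ for even $i$ and $t_{(i,r)}=z_iq^{r+1/2}$ for odd $i$. With $q$ recording the eigenvalue of $-d$, the character is
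\[
q^{-|\lambda|/2}\sum_{\substack{\mu,\nu\ge0\\ \mu-\nu=\lambda}}
HS_{(\mu)}(\mathbf{zq};\mathbf{yq})\,HS_{(\nu)}(\mathbf z^{-1}\mathbf q;\mathbf y^{-1}\mathbf q),
\]
where $\mathbf z^{\pm1}\mathbf q=\{z_i^{\pm1}q^s\}$ and $\mathbf y^{\pm1}\mathbf q=\{y_i^{\pm1}q^s\}$, with $s=\hf,\frac32,\dots$. This is the formula in both theorems.

\begin{thebibliography}{99}

\bibitem{BR} A. Berele and A. Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. 64 (1987).

\bibitem{CL} S.-J. Cheng and N. Lam, \emph{Infinite-dimensional Lie superalgebras and hook Schur functions}, Comm. Math. Phys. 238 (2003); arXiv:math/0206034.

\bibitem{CL2} S.-J. Cheng and N. Lam, \emph{Irreducible characters of general linear superalgebra and super duality}, Comm. Math. Phys. 298 (2010); arXiv:0905.0332.

\bibitem{CLZ} S.-J. Cheng, N. Lam and R. B. Zhang, \emph{Character formula for infinite dimensional unitarizable modules of the general linear superalgebra}, J. Algebra 273 (2004); arXiv:math/0301183.

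\bibitem{CW} S.-J. Cheng and W. Wang, \emph{Lie subalgebras of differential operators on the super circle}, Publ. Res. Inst. Math. Sci. 39 (2003); arXiv:math/0103092.

\bibitem{CWbook} S.-J. Cheng and W. Wang, \emph{Dualities and Representations of Lie Superalgebras}, Grad. Stud. Math. 144, Amer. Math. Soc., 2012.

\bibitem{H} R. Howe, \emph{Remarks on classical invariant theory}, Trans. Amer. Math. Soc. 313 (1989).

\bibitem{Kac} V. G. Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge Univ. Press, 1990.

\bibitem{KL} V. G. Kac and J. W. van de Leur, \emph{Super boson-fermion correspondence}, Ann. Inst. Fourier 37 (1987).

\bibitem{KW} V. G. Kac and M. Wakimoto, \emph{Integrable highest weight modules over affine superalgebras and Appell's function}, Comm. Math. Phys. 215 (2001); arXiv:math-ph/0006007.

\bibitem{K} J.-H. Kwon, \emph{Rational semistandard tableaux and character formula for the Lie superalgebra $\widehat{\gl}_{\infty|\infty}$}, Adv. Math. 217 (2008); arXiv:math/0605005.

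\bibitem{KP} J.-H. Kwon and E. Park, \emph{Duality on Fock spaces and combinatorial energy functions}, arXiv:1407.4238.

\bibitem{M} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford Univ. Press, 1995.

\bibitem{N} K. Neerg\aa rd, \emph{Fock space dualities}, arXiv:2005.13843.

\end{thebibliography}

\end{document}
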